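\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Le}{\mathcal L}
\newcommand{\Ha}{\mathcal H}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{ON THE LUZIN $N$ AND MORSE--SARD PROPERTIES OF PLANAR $\BV_2$
FUNCTIONS: A PROOF ALONG LEVEL CURVES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourgain, Korobkov and Kristensen proved that a $\BV_2$--function on the
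plane takes sets of small one-dimensional Hausdorff content to sets of small
length. We give a short proof that uses only calculus for smooth functions
and the lower semicontinuity of the total variation. The same lemmas lead to
their Morse--Sard theorem, with no appeal to the fine structure of
$\BV$--functions or of sets of finite perimeter.

\medskip
\noindent{\bf Key words:} {\it bounded Hessian, Hausdorff content, Luzin
$N$--property, Morse--Sard property, level curves.}
\end{abstract}

\section*{Introduction}

By the theorem of Morse and Sard \cite{Mo,S}, the critical values of a
$\CC^2$--function of two variables form a null set. Whitney's example
\cite{Wh} shows that this fails for $\CC^1$--functions. The conclusion
survives, however, when the second derivatives exist in a weak sense. This was
shown by Landis \cite{La} for differences of convex functions, by De~Pascale
\cite{DeP} (see also \cite{Fig}) for $\WW^{2,p}$ with $p>2$, and by Pavlica
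and Zaj\'{\i}\v{c}ek \cite{PZ} for Lipschitz functions in the class $\BV_2$ of
functions whose second derivatives are measures.

Bourgain, Korobkov and Kristensen \cite{BKK} treated the whole of $\BV_2$.
Their main theorem is a uniform Luzin $N$--property: if $v\in\BV_2(\R^2)$,
then the length of $v(E)$ tends to zero with the Hausdorff content
$\Ha^1_\infty(E)$. They deduced from it a Morse--Sard theorem and a
description of almost all level sets.

The proof of the $N$--property in \cite{BKK} starts from the oscillation
estimate on a square given by the imbedding $\BV_2\subset\LL^\infty$. To sum
this estimate over a cover of $E$, one replaces the cover by a regular dyadic
one, builds from it a measure of linear growth, and applies a trace inequality
of Maz'ya type. One also needs a decomposition of $\nabla v$ and the absolute
continuity of $\|D^2v\|$ with respect to $\Ha^1_\infty$. The later proof in
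\cite{BKK2}, which works in $\R^n$, has the same structure, and we know of no
simpler one in the literature. For other Sobolev and Sobolev--Lorentz classes
see \cite{Al,KK}.

Here we prove the $N$--property (Theorem~\ref{thN}) with none of these steps.
Suppose that $u$ is smooth and $\nabla u$ vanishes at infinity. Along a level
curve the gradient cannot stay close to a fixed vector $p\ne0$, for the curve
would then run off to infinity. Integrating this remark over the levels gives
\begin{equation}\label{key}
\Le^1\bigl(u(\{|\nabla u|>2\lambda\})\bigr)\le
3\int_{\{|\nabla u|>\lambda\}}|\nabla^2u|\dd x .
\end{equation}
So, apart from a small set of \emph{values} that does not depend on $E$, the
function $u$ behaves like a $2\lambda$--Lipschitz function, and any cover of
$E$ can be used as it stands. It remains to check that the right side of
\eqref{key} is small for the mollifications of $v$, and this follows from
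lower semicontinuity.

In Section~3 we obtain from the same lemmas the Morse--Sard theorem of
\cite{BKK}, for the same enlarged critical set (Theorem~\ref{thS}). The
original argument, which builds on \cite{PZ}, uses Dorronsoro's
differentiability theorem \cite{Dor} and the structure theory of planar sets
of finite perimeter \cite{ACMM}. Neither is needed here. Our method is
confined to the plane, and we do not revisit the applications to level sets
given in \cite{BKK}.

The integration of $|\nabla^2u|/|\nabla u|$ over level curves is a known
device. Polterovich and Sodin \cite[\S3]{PS} used it to bound Kronrod's
integral of the number of components of the level sets by
$\frac1{2\pi}\int|\nabla^2u|$; this is the closest precursor of \eqref{key}
that we know. In \cite[\S5]{BKK} a similar computation bounds the total
curvature of level curves, once the $N$ and Morse--Sard properties are
available. See also \cite{MM} for a related use of the coarea formula. What we
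add is the localization in the size of the gradient, and the observation that
this alone yields the $N$--property. Truncation of the gradient, which enters
Lemma~\ref{lemT}, is used in another form in \cite[Lemma~2.4]{BKK}. The
argument with atoms in Lemma~\ref{lemA} is that of P.-L.~Lions
\cite[Lemma~I.2]{Li}.

\section{Preliminaries}

We write $\Le^n$ for outer Lebesgue measure and $\Ha^1$ for one-dimensional
Hausdorff measure; on the line $\Ha^1=\Le^1$. The content $\Ha^1_\infty(E)$ is
the infimum of $\sum_i\diam K_i$ over all countable covers $\{K_i\}$ of $E$.
Vectors and matrices carry the Euclidean norm, and $p^\perp=(-p_2,p_1)$.

The total variation of $f\in\LL^1(\R^2,\R^m)$ is
\[
\|Df\|(\R^2)=\sup\Bigl\{\int\sum_{k=1}^m f_k\operatorname{div}\varphi_k\dd x:\
\varphi\in\CC^1_c(\R^2,\R^{m\times2}),\ |\varphi|\le1\Bigr\}.
\]
It equals $\int|\nabla f|\dd x$ if $f$ is locally Lipschitz. As a supremum of
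continuous functionals, it is \emph{lower semicontinuous} under convergence in
$\LL^1$. When it is finite we write $f\in\BV$; then $Df$ is a measure, with
variation measure $\|Df\|$.

The class $\BV_2(\R^2)$ consists of all $v\in\LL^1(\R^2)$ with
$\nabla v\in\BV$, and $\BV_{2,\loc}(\Omega)$ is the corresponding local class
on an open set $\Omega$. Such functions have continuous representatives (see
\cite{M}), and as in \cite{BKK} all statements refer to these.

Let $\rho_h\ge0$ be a standard mollifier supported in $B(0,h)$. For
$v\in\BV_2(\R^2)$ put $v_j=v*\rho_{1/j}$. Then $v_j\to v$ locally uniformly,
$\nabla v_j\to\nabla v$ in $\LL^1$, and
\begin{equation}\label{moll}
\int_{\R^2}|\nabla^2v_j|\dd x\le\|D^2v\|(\R^2).
\end{equation}
Each $\nabla v_j$ vanishes at infinity, because $\nabla v\in\LL^1$.

The coarea formula is needed only in its elementary case: if $u$ is smooth,
$\nabla u\ne0$ on an open set $U$, and $f\ge0$ is continuous, then
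\begin{equation}\label{coarea}
\int_Uf\dd x=\int_\R\int_{U\cap u^{-1}(y)}\frac{f}{|\nabla u|}\dd\Ha^1\dd y .
\end{equation}

Section~2 uses nothing beyond the above and one-variable calculus. In
Section~3 we also use the following textbook facts (see \cite{AFP,EG}).
\begin{itemize}
\item[(F1)] A Lipschitz function of a $\BV$--mapping is locally in $\BV$. If
$g\in\BV(\R^2)$ and $\zeta$ is bounded and Lipschitz, then
$\zeta g\in\BV(\R^2)$ and $D(\zeta g)=\zeta Dg+g\nabla\zeta\,\Le^2$.
\item[(F2)] $\|g\|_{\LL^2}\le\|Dg\|(\R^2)$ for $g\in\BV(\R^2)$.
\item[(F3)] $\int_{B(0,1)}|f-f*\rho_h|\dd x\le h\|Df\|(B(0,2))$ for $f\in\BV$
and $0<h<1$.
\item[(F4)] If $\sigma$ is a finite Borel measure on $\R$, then for almost all
$y$ the ratio $\sigma((y-t,y+t))/t$ has a finite limit as $t\searrow0$. If
$\sigma$ is singular, the limit is zero for almost all $y$.
\end{itemize}

\section{On images of sets of small content}

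This section is devoted to the following statements, which are Theorem~2.1 and
(in local form) Corollary~2.2 of \cite{BKK}.

\begin{thm}\label{thN}
Let $v\in\BV_2(\R^2)$. To every $\ve>0$ there corresponds $\delta>0$ such that
$\Ha^1(v(E))<\ve$ for all sets $E\subset\R^2$ with $\Ha^1_\infty(E)<\delta$.
\end{thm}

\begin{cor}\label{corN}
Let $\Omega\subset\R^2$ be open and $v\in\BV_{2,\loc}(\Omega)$. Then $v$ maps
$\Ha^1$--null subsets of $\Omega$ to $\Ha^1$--null sets.
\end{cor}

The proof rests on three lemmas, of which the first two concern smooth
functions. For Theorem~\ref{thN} only large gradients matter. Small gradients
require no extra work, and we include them for use in Section~3.

\begin{lem}\label{lemC}
Let $u\in\CC^\infty(\R^2)$, with $\nabla u(x)\to0$ as $|x|\to\infty$, and let
$0\le a<b\le\infty$. Then
\[
\Le^1\bigl(u(\{2a<|\nabla u|<b\})\bigr)\le3\int_U|\nabla^2u|\dd x,
\qquad\text{where } U=\{a<|\nabla u|<2b\}.
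\]
\end{lem}

\begin{proof}
Let $y=u(x)$, where $p=\nabla u(x)$ satisfies $2a<|p|<b$. On the closed set
\[
K=\{z\in\R^2:|\nabla u(z)-p|\le\tfrac12|p|\}
\]
we have $\frac12|p|\le|\nabla u|\le\frac32|p|$, so $K$ is compact and lies in
$U$. Let $\gamma\colon[0,\infty)\to\R^2$ solve
$\gamma'=(\nabla u(\gamma))^\perp$, $\gamma(0)=x$. Then
$u\circ\gamma\equiv y$, and while $\gamma$ stays in $K$,
\[
(\gamma\cdot p^\perp)'=\nabla u(\gamma)\cdot p\ge\tfrac12|p|^2 .
\]
Hence $\gamma$ leaves $K$ in finite time and is injective until then. This
gives a simple arc $\Gamma\subset K\cap u^{-1}(y)$ from $x$ to a point where
$|\nabla u-p|=\frac12|p|$. Consequently
\[
\tfrac12|p|\le\int_\Gamma|\nabla^2u|\dd\Ha^1\le
\tfrac32|p|\int_{U\cap u^{-1}(y)}\frac{|\nabla^2u|}{|\nabla u|}\dd\Ha^1 .
\]
Thus the last integral is at least $\frac13$ for every
$y\in u(\{2a<|\nabla u|<b\})$. Now apply \eqref{coarea} with $f=|\nabla^2u|$.
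\end{proof}

\begin{lem}\label{lemK}
Let $u\in\CC^1(\R^2)$, let $K\ne\emptyset$ be compact and convex, and let
$L\ge0$. If a set $V\subset\R$ contains $u(K\cap\{|\nabla u|>L\})$, then
\[
\Le^1(u(K)\setminus V)\le L\diam K .
\]
\end{lem}

\begin{proof}
Join a minimum point and a maximum point of $u|_K$ by a segment, and let
$\phi$ be the restriction of $u$ to this segment, as a function of arc length.
The range of $\phi$ is $u(K)$, so $u(K)\setminus V\subset\phi(A)$ with
$A=\{|\phi'|\le L\}$. Finally,
$\Le^1(\phi(A))\le\int_A|\phi'|\le L\diam K$.
\end{proof}

From now on $v\in\BV_2(\R^2)$ is given and $v_j$ are its mollifications. For
$\lambda>1$ put
\[
A_j^\lambda=\{|\nabla v_j|<1/\lambda\}\cup\{|\nabla v_j|>\lambda\},\qquad
\omega(\lambda)=\limsup_{j\to\infty}\int_{A_j^\lambda}|\nabla^2v_j|\dd x .
\]

\begin{lem}\label{lemT}
$\omega(\lambda)\to0$ as $\lambda\to\infty$.
\end{lem}

\begin{proof}
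Let $\tau(s)=\dist\bigl(s,\R\setminus(1/\lambda,\lambda)\bigr)$, and define
$T_\lambda\colon\R^2\to\R^2$ by $T_\lambda(se)=\tau(s)e$ for $s\ge0$, $|e|=1$.
The function $\tau$ is $1$--Lipschitz and $0\le\tau(s)\le s$. So the identity
\[
|se-s'e'|^2=(s-s')^2+ss'|e-e'|^2
\]
shows that $T_\lambda$ is $1$--Lipschitz. Therefore
$f_j=T_\lambda\circ\nabla v_j$ is locally Lipschitz, with
$|\nabla f_j|\le|\nabla^2v_j|$ almost everywhere. As $f_j$ vanishes on the
open set $A^\lambda_j$, we get from \eqref{moll}
\[
\int_{A_j^\lambda}|\nabla^2v_j|\dd x+\int_{\R^2}|\nabla f_j|\dd x
\le\|D^2v\|(\R^2).
\]
Since $f_j\to T_\lambda\circ\nabla v$ in $\LL^1$, lower semicontinuity gives
\[
\omega(\lambda)\le\|D^2v\|(\R^2)-\|D(T_\lambda\circ\nabla v)\|(\R^2).
\]
By dominated convergence, $T_\lambda\circ\nabla v\to\nabla v$ in $\LL^1$ as
$\lambda\to\infty$. A second application of lower semicontinuity finishes the
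proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thN}]
We show that for all $\lambda>1$ and $E\subset\R^2$
\begin{equation}\label{main}
\Le^1(v(E))\le2\lambda\,\Ha^1_\infty(E)+3\omega(\lambda).
\end{equation}
Let $E\subset\bigcup_iK_i$ with $K_i\ne\emptyset$ and
$\sum_i\diam K_i<\infty$. Passing to closed convex hulls does not change the
diameters, so we take the $K_i$ compact and convex. Put
$V_j=v_j(\{|\nabla v_j|>2\lambda\})$. By Lemma~\ref{lemK}, for every $N$,
\[
\Le^1\Bigl(\bigcup_{i\le N}v_j(K_i)\Bigr)\le
2\lambda\sum_i\diam K_i+\Le^1(V_j).
\]
By Lemma~\ref{lemC} with $a=\lambda$, $b=\infty$, we have
$\limsup_j\Le^1(V_j)\le3\omega(\lambda)$. The sets $v_j(K_i)$ are intervals
whose endpoints converge to those of $v(K_i)$ as $j\to\infty$. Hence
\[
\Le^1\Bigl(\bigcup_{i\le N}v(K_i)\Bigr)\le
2\lambda\sum_i\diam K_i+3\omega(\lambda).
\]
Letting $N\to\infty$ and taking the infimum over covers, we obtain
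\eqref{main}. Now use Lemma~\ref{lemT} to choose $\lambda$ with
$3\omega(\lambda)<\ve/2$, and set $\delta=\ve/(4\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corN}]
Cover $\Omega$ by countably many closed discs contained in it. On each of them
$v=\chi v$ for some $\chi\in\CC_c^\infty(\Omega)$. Apply Theorem~\ref{thN} to
$\chi v\in\BV_2(\R^2)$, recalling that $\Ha^1_\infty\le\Ha^1$.
\end{proof}

\begin{rem}
Theorem~\ref{thN} passes at once to any domain from which $\BV_2$--functions
extend to the plane. For the $\ve$--$\delta$ statement some condition on the
domain is necessary. Indeed, $1/x_1$ is of class $\WW^{2,1}$ on the cusp
$\{0<x_1<1,\ 0<x_2<x_1^3\}$, and it maps the part of the cusp in any disc
$B(0,\delta)$ onto a half-line.
\end{rem}

\section{Application to the critical values of $\BV_2$ functions}

We adopt the critical set of \cite{BKK}. For a measurable set $F$, let
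$\Cl_MF$ be the set of points at which $F$ has positive upper Lebesgue
density. Given $v\in\BV_{2,\loc}(\Omega)$, put
\[
E_\ve=\{x\in\Omega:|\nabla v(x)|\le\ve\},\qquad
Z_{0v}=\Omega\cap\bigcap_{\ve>0}\Cl_ME_\ve .
\]
Let $Z_{1v}$ be the set of points of $\Omega$ at which $v$ has Fr\'echet
differential zero, and let $Z_v=Z_{0v}\cup Z_{1v}$. The next statement is
Theorem~3.1 of \cite{BKK}.

\begin{thm}\label{thS}
If $\Omega\subset\R^2$ is open and $v\in\BV_{2,\loc}(\Omega)$, then
$\Ha^1(v(Z_v))=0$.
\end{thm}

The definition of $Z_v$ is local. Cutting off as in Corollary~\ref{corN}, we
may therefore suppose that $v\in\BV_2(\R^2)$ and keep the notation of
Section~2. We first collapse the exceptional values, which turns $v$ into a
Lipschitz function that is flat where $\nabla v$ is small.

\begin{lem}\label{lemP}
Let $\lambda>1$ and $\kappa=1/(2\lambda)$. There is a function
$\psi\colon\R\to\R$ such that
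\begin{itemize}
\item[\rm(i)] $w=\psi\circ v$ is Lipschitz, and
$(\kappa-|\nabla v|)_+\nabla w=0$ almost everywhere;
\item[\rm(ii)] $\Le^1(A)\le3\omega(\lambda)$ whenever $A\subset\R$ and
$\Le^1(\psi(A))=0$.
\end{itemize}
\end{lem}

\begin{proof}
Consider the $\sigma$--compact sets
\[
W_j=v_j\bigl(\{0<|\nabla v_j|<\kappa\}\cup\{|\nabla v_j|>2\lambda\}\bigr).
\]
Lemma~\ref{lemC}, with $(a,b)=(0,\kappa)$ and $(a,b)=(\lambda,\infty)$, gives
$\limsup_j\Le^1(W_j)\le3\omega(\lambda)$. Put
$\psi_j(t)=\int_0^t1_{\R\setminus W_j}(s)\dd s$ and $w_j=\psi_j\circ v_j$. For
a segment $K=[x,x']$ we have
\[
|w_j(x)-w_j(x')|\le\Le^1(v_j(K)\setminus W_j).
\]
Lemma~\ref{lemK} applies with $L=2\lambda$ to every segment, and with $L=0$ to
segments in the open set $\{|\nabla v_j|<\kappa\}$. So $w_j$ is
$2\lambda$--Lipschitz and
\begin{equation}\label{flat}
(\kappa-|\nabla v_j|)_+\nabla w_j=0\quad\text{almost everywhere.}
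\end{equation}
By the Arzel\`a--Ascoli theorem, a subsequence of $\psi_j$ converges locally
uniformly to a nondecreasing $1$--Lipschitz function $\psi$. Along this
subsequence $w_j\to w=\psi\circ v$ locally uniformly. Hence $w$ is
$2\lambda$--Lipschitz and $\nabla w_j\to\nabla w$ weakly$^*$ in $\LL^\infty$.
The first factor in \eqref{flat} converges in $\LL^1_\loc$ to
$(\kappa-|\nabla v|)_+$, and (i) follows.

For $s<t$ we have, along the same subsequence,
\[
\int_s^t(1-\psi')=\lim_j\Le^1(W_j\cap[s,t])\le3\omega(\lambda).
\]
If $\psi(A)$ lies in a Borel null set $B$, then $\int_{\psi^{-1}(B)}\psi'=0$
by change of variables. Thus
$\Le^1(A)\le\int_{\psi^{-1}(B)}(1-\psi')\le3\omega(\lambda)$.
\end{proof}

\begin{lem}\label{lemA}
Let $w\colon\R^2\to\R$ be Lipschitz, let $g\in\BV(\R^2)$, and suppose that
$g\nabla w=0$ almost everywhere. Then $\Le^1(w(S))=0$, where
\[
S=\Bigl\{x\in\R^2:\limsup_{r\searrow0}\frac1{r^2}\int_{B(x,r)}g^2\dd z>0\Bigr\}.
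\]
\end{lem}

\begin{proof}
Define finite Borel measures on $\R$ by
\[
\alpha(B)=\int_{w^{-1}(B)}g^2\dd z,\qquad\beta(B)=\|Dg\|(w^{-1}(B)).
\]
For $\eta\in\CC^1_c(\R)$, the hypothesis and (F1) give
$D(\eta(w)g)=\eta(w)Dg$. Apply (F2) to $\eta(w)g$, and let $\eta\ge0$ increase
to the indicator function of an open interval $I$. We get
\begin{equation}\label{rev}
\alpha(I)\le\beta(I)^2 .
\end{equation}

Let $P$ be the countable set of atoms of $\beta$, and let $\theta>0$. A
compact set $F\subset\R\setminus P$ can be covered by finitely many open
intervals $I$ with $\beta(I)<\theta$. In a minimal such cover no point lies in
three intervals, so $\alpha(F)\le2\theta\beta(\R)$ by \eqref{rev}. It follows
that $\alpha(\R\setminus P)=0$. Since \eqref{rev} also gives
$\alpha(\{y\})\le\beta(\{y\})^2$, we conclude that
\[
\alpha(I)\le\sum_{y\in I\cap P}\beta(\{y\})^2\le\beta(I\cap P)^2 .
\]
The restriction of $\beta$ to $P$ is singular. So by (F4), for almost all $y$,
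\[
\alpha((y-t,y+t))=o(t^2)\quad\text{as }t\searrow0 .
\]
If $w(x)$ is such a value $y$, and $L$ exceeds the Lipschitz constant of $w$,
then $\int_{B(x,r)}g^2\dd z\le\alpha((y-Lr,y+Lr))=o(r^2)$. Thus $x\notin S$.
\end{proof}

\begin{lem}\label{lemD}
If $x\in Z_{1v}\setminus Z_{0v}$, then $r^{-1}\|D^2v\|(B(x,r))\to\infty$ as
$r\searrow0$.
\end{lem}

\begin{proof}
Suppose that $x\in Z_{1v}$ and $\|D^2v\|(B(x,2r_k))\le Mr_k$ for some $M$ and
some $r_k\searrow0$. The functions $u_k(z)=(v(x+r_kz)-v(x))/r_k$ tend to zero
uniformly on $B(0,2)$, and $\|D^2u_k\|(B(0,2))\le M$. By (F3), for $0<h<1$,
\[
\frac1{r_k^2}\int_{B(x,r_k)}|\nabla v|\dd z=\int_{B(0,1)}|\nabla u_k|\dd z
\le hM+\int_{B(0,1)}|u_k*\nabla\rho_h|\dd z .
\]
Letting $k\to\infty$ and then $h\to0$, we see that the left side tends to
zero. By Chebyshev's inequality every $E_\ve$ has upper density $1$ at $x$, so
$x\in Z_{0v}$.
\end{proof}

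\begin{proof}[Proof of Theorem~\ref{thS}]
Let $\lambda>1$, and take $\kappa$, $\psi$, $w$ from Lemma~\ref{lemP}. Let
$\chi\in\CC_c^\infty(\R^2)$ equal $1$ on $B(0,R)$. By (F1) and
Lemma~\ref{lemP}(i), Lemma~\ref{lemA} applies to
$g=\chi\,(\kappa-|\nabla v|)_+$. Since $g\ge\kappa/2$ on
$B(0,R)\cap E_{\kappa/2}$, the set $S$ contains
$B(0,R)\cap\Cl_ME_{\kappa/2}$. As $R$ is arbitrary, $\Le^1(w(Z_{0v}))=0$.

Next let $\sigma(B)=\|D^2v\|(w^{-1}(B))$. Because $w$ is Lipschitz,
Lemma~\ref{lemD} shows that $\sigma((y-t,y+t))/t\to\infty$ as $t\searrow0$ for
every $y\in w(Z_{1v}\setminus Z_{0v})$. By (F4) these $y$ form a null set.

Hence $\psi(v(Z_v))=w(Z_v)$ is a null set, and Lemma~\ref{lemP}(ii) gives
$\Le^1(v(Z_v))\le3\omega(\lambda)$. By Lemma~\ref{lemT} the right side tends
to zero as $\lambda\to\infty$.
\end{proof}

\end{document}
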